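\documentclass[english,leqno,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\dd}{{\mathsf d}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exple}[thm]{Example}
\numberwithin{equation}{section}
\begin{document}

\title{The rate of approximation in Wasserstein distance by deterministic empirical measures: all orders, on every Polish space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimal error $e_N$, in Wasserstein distance with index $\rho\ge1$, between a probability measure $\mu$ and the empirical measure of $N$ deterministic points. On the real line, Bencheikh and Jourdain characterized the measures for which $e_N=O(N^{-\alpha})$ when $\alpha<1/\rho$. We give a characterization for every order $\alpha$, on every complete separable metric space, assuming only a finite moment of order $\rho$. It follows from a non-asymptotic formula: up to absolute constants, $\sup_{M\ge N}e_M$ is the sum of two explicit terms. The first is the $L^\rho(\mu)$ norm of the radius at which a ball reaches the mass $\frac1{2N}$. The second counts the clusters formed by the balls with larger mass. The same formula gives $e_M$ itself for at least half of the integers $M\in[N,3N)$, and this proportion is optimal. The cluster term plays no role for $\alpha<1/\rho$, reduces to the connectedness of the support for $\alpha>1/\rho$, and is needed for $\alpha=1/\rho$. For log-concave measures it vanishes, so that $e_N$ is determined for every $N$ with dimension-free constants. The upper bounds are attained by points which do not depend on $\rho$.

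\bigskip
\noindent{\bf Keywords:} deterministic empirical measures, uniform quantization, Wasserstein distance, rate of convergence, minimum spanning tree.

\bigskip
\noindent{\bf AMS Subject Classification (2020):} {\it 49Q22, 41A25, 60B10}
\end{abstract}

\section*{Introduction}

Fix $\rho\ge1$, a complete separable metric space $(E,\dd)$ and a Borel probability measure $\mu$ on $E$ with a finite moment of order $\rho$. With $\W_\rho$ the Wasserstein distance with index $\rho$, our subject is the size of
\[
e_N(\mu,\rho):=\inf\left\{\W_\rho\left(\frac1N\sum_{i=1}^N\delta_{x_i},\mu\right):x_1,\dots,x_N\in E\right\},\qquad N\ge1,
\]
which we abbreviate to $e_N$. This sequence need not be monotone: for $\mu=\frac12(\delta_0+\delta_1)$ it vanishes exactly when $N$ is even. We therefore also use its non-increasing envelope
\[
\bar e_N:=\sup_{M\ge N}e_M .
\]
The convergence has order $\alpha>0$ when $e_N=O(N^{-\alpha})$, or equivalently when $\bar e_N=O(N^{-\alpha})$.

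On the real line, the problem can be written in terms of the quantile function $F^{-1}$ of $\mu$. Xu and Berger showed that the order is at most $1$ unless $\mu$ is a Dirac mass (Theorem 5.20 \cite{XB}). They computed $\lim Ne_N$ when $F^{-1}$ is absolutely continuous (Theorem 5.15 \cite{XB}) and gave upper bounds under moment conditions (Theorem 5.21 \cite{XB}). The main theorem of Bencheikh and Jourdain \cite{BJ} states that, for $E=\R$ and $\alpha\in(0,\frac1\rho)$,
\begin{equation}\label{BJthm}
e_N=O(N^{-\alpha})\ \Longleftrightarrow\ \mu(|x|>t)=O\big(t^{-\frac{\rho}{1-\alpha\rho}}\big)\mbox{ as }t\to+\infty,
\end{equation}
and likewise with $o$ in place of $O$. It also provides explicit points achieving the order $\alpha$. For $\alpha\ge\frac1\rho$, the necessary conditions and the sufficient conditions listed in Table 1 \cite{BJ} do not match.

Beyond the line, the results we know of are one-sided or concern special measures. On $\R^d$, upper bounds were obtained by M\'erigot and Mirebeau \cite{MM} and by Chevallier \cite{Chev}. Seeger proved that the tail condition in \eqref{BJthm} remains sufficient for $\alpha<\frac1{\rho\vee d}$ (Theorem 1.2 \cite{See}). For $\rho<d$, Quattrocchi bounded the upper and lower limits of $N^{1/d}e_N$ in terms of the density of $\mu$ (Theorem 1.1 \cite{Qua}). For $\rho\ge d$ he obtained the order $\frac1d$ for positive H\"older densities on regular domains. His open questions (3)--(5) ask which measures have a given decay when $\rho\ge d$, and what happens for singular measures, on manifolds and in infinite dimension. Gaussian measures on Hilbert spaces are treated in \cite{GHMR}. The equal-measure partitions of Gigante and Leopardi (Theorem 2 \cite{GL}) yield the order $\frac1d$ on connected Ahlfors $d$-regular spaces. On general separable spaces, Boedihardjo \cite{Boe} bounds $e_{2^k}$ from above by unconstrained quantization errors and compares it with the error of random sampling.

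We determine $\bar e_N$ up to absolute constants for every $\mu$. Let $h\in(0,\frac12]$, and call an open ball $B(x,t)$ \emph{$h$-heavy} when $\mu(B(x,t))>h$. The first quantity we need is
\[
R(h):=\left(\int_Er_h^\rho\,d\mu\right)^{1/\rho},\qquad\mbox{where }r_h(x):=\inf\{t>0:\mu(B(x,t))>h\}.
\]
Next, fix $t>0$ and join two $h$-heavy balls of radius $t$ when they intersect. An \emph{$(h,t)$-cluster} is the union of the balls in one connected component of this graph. In a normed space, the clusters are simply the connected components of the union of the $h$-heavy balls of radius $t$. Let $\kappa_h(t)$ be the number of clusters, and set
\[
G(h):=\left(h\int_0^{+\infty}\rho t^{\rho-1}(\kappa_h(t)-1)_+\,dt\right)^{1/\rho},\qquad\Phi(h):=R(h)+G(h).
\]
One may think of $R(h)$ as the cost of gathering $\mu$ into lumps of mass at least $h$, and of $G(h)$ as the cost of moving the rounding errors from one lump to another. Theorem \ref{main} states that
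\begin{equation}\label{intromain}
\forall N\ge1,\qquad\frac1{600}\,\Phi\Big(\frac1{2N}\Big)\le\bar e_N\le100\,\Phi\Big(\frac1{2N}\Big).
\end{equation}
The two-point measure above shows that $\bar e_N$ cannot be replaced by $e_N$. We prove that $e_M$ is nevertheless comparable to $\Phi(\frac1{2N})$ for at least half of the integers $M\in[N,3N)$, which is the largest proportion this example allows. For the other integers we do not determine $e_M$ in general. We do so when $\mu$ is log-concave (Corollary \ref{convex}), and when $\bar e_N$ has an exact order different from $\frac1\rho$ (Theorem \ref{order}).

By comparing $G$ with $R$, we deduce the necessary and sufficient conditions of Table \ref{res}. They answer the above questions of \cite{Qua} as far as the order of convergence is concerned. We illustrate them with Gaussian and self-similar measures. In the last section we recover \eqref{BJthm}, and give the form that \eqref{intromain} takes on the line.

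\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c||c|c|}\hline
$\alpha$ & Necessary and sufficient condition & Reference\\\hline\hline
$\alpha>\frac1\rho$ & $R(h)=O(h^\alpha)$ and the support of $\mu$ is connected & Thm. \ref{order}\\\hline
$\alpha=\frac1\rho$ & $R(h)=O(h^\alpha)$ and $\sup_{N\ge1}\int_0^{+\infty}t^{\rho-1}(\kappa_{1/(2N)}(t)-1)_+\,dt<+\infty$ & Thm. \ref{main}\\\hline
$\alpha\in(0,\frac1\rho)$ & $R(h)=O(h^\alpha)$ & Thm. \ref{order}\\\hline
\end{tabular}
\caption{Characterization of $e_N(\mu,\rho)=O(N^{-\alpha})$ on a complete separable metric space.}\label{res}
\end{table}

Several ingredients are borrowed. The function $r_h$ underlies the distance to a measure of \cite{CCM}, and our clusters are close to those of density-based clustering \cite{CD}. The greedy choice of centres is familiar in facility location and minimum size clustering \cite{MP,EMMZ}. Masses are rounded along a spanning tree in \cite{GL}, and the ordering of a tree that we use is due to Sekanina \cite{Sek}. The lower bound adapts two ideas. One is the use of all the mesh sizes $\frac1M$, with $M$ comparable to $N$, in the inverse theorems for splines with equally spaced knots (Chapter 12 \cite{DL}). The other is the summation of the costs forced by disjoint clusters in network design \cite{GW}.

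\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $S$ is the support of $\mu$, $B(x,t)=\{y:\dd(x,y)<t\}$ and $\bar B(x,t)=\{y:\dd(x,y)\le t\}$.
\item For $a\in\R$, $a_+=a\vee0$ and $\|a\|$ is the distance from $a$ to the nearest integer.
\item The symbols $O$, $o$ and $\asymp$ refer to $N\to+\infty$ or $h\to0$, and their constants may depend on $\mu$ and $\rho$. We write $a\asymp b$ when $a=O(b)$ and $b=O(a)$.
\end{itemize}

\section{Preliminary results}

Let $h\in(0,\frac12]$. The function $r_h$ is finite and $1$-Lipschitz, so $R(h)<+\infty$. Both $r_h$ and $R(h)$ are non-decreasing in $h$, and $\lim_{h\to0}r_h(x)=0$ for $x\in S$. Since $t\mapsto\mu(B(x,t))$ is non-decreasing and left-continuous, we have for $x\in E$ and $t>0$
\begin{equation}\label{radius}
r_h(x)<t\ \Longleftrightarrow\ B(x,t)\mbox{ is $h$-heavy},\qquad\mu\big(B(x,r_h(x))\big)\le h\le\mu\big(\bar B(x,r_h(x))\big).
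\end{equation}
With the Lipschitz property, this shows that for every $y\in E$,
\begin{equation}\label{increment}
r_h\ge r_h(y)-r_{h/2}(y)\quad\mbox{on the ball }\bar B(y,r_{h/2}(y)),\mbox{ whose mass is at least }h/2.
\end{equation}
We will often use the identity $R(h)^\rho=\int_0^{+\infty}\rho t^{\rho-1}\mu(r_h\ge t)\,dt$.

The $(h,t)$-clusters are open and pairwise disjoint, and each has mass larger than $h$. Hence $\kappa_h(t)<\frac1h$, and in particular $G(\frac12)=0$. An $h$-heavy ball of radius $t$ which meets a cluster is contained in it. For $t$ large, some ball of radius $t$ has mass larger than $1-h$. This ball is heavy and meets all the heavy balls, so that $\kappa_h(t)=1$.

The function $\kappa_h$ is Borel. Indeed, being heavy and intersecting are open conditions on the centres, so $\kappa_h(t)$ is unchanged if only centres in a fixed countable dense set are allowed. For two such centres, possibly equal, the set of $t$ for which their balls are heavy and lie in the same component is a half-line. Each set $\{\kappa_h\ge k\}$ is obtained from these half-lines by countably many set operations. Thus $G(h)$ is well defined and finite.

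The term $R$ bounds the error from below for every $N$.

\begin{prop}\label{lowR}
If $h\le\frac1{2N}$, then $R(h)\le3e_N$.
\end{prop}
\begin{proof}
Any coupling of $\mu$ and $\frac1N\sum_{i=1}^N\delta_{x_i}$ is the law of a pair $(X,x_I)$ with $I$ uniform on $\{1,\dots,N\}$. Set $D=\dd(X,x_I)$. By \eqref{radius},
\[
\P\big(I=i,\ D\ge r_h(x_i)\big)\ge\frac1N-\mu\big(B(x_i,r_h(x_i))\big)\ge\frac1{2N}.
\]
Hence $\E[r_h(x_I)^\rho]\le2\E[D^\rho]$. As $r_h(X)\le r_h(x_I)+D$, Minkowski's inequality gives $R(h)\le3\E[D^\rho]^{1/\rho}$.
\end{proof}

We now build a substitute for the quantile function. The first step replaces $\mu$ by a measure on a finite tree.

\begin{lem}\label{tree}
There exist a finite set $C\subset E$ and a Borel map $T:E\to C$, sending each point to a nearest point of $C$, such that
\[
\dd(x,T(x))\le3r_h(x)\ \mbox{ for }x\in E\qquad\mbox{and}\qquad\mu(T=c)\ge h\ \mbox{ for }c\in C.
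\]
They do not depend on $\rho$. Moreover, the lengths $|a|$ of the edges $a$ of a minimum spanning tree ${\cal T}$ of $C$ satisfy
\begin{equation}\label{mst}
\Big(h\sum_{a\in{\cal T}}|a|^\rho\Big)^{1/\rho}\le32\,\Phi(h).
\end{equation}
\end{lem}
\begin{proof}
Write $r=r_h$, and say that $x$ and $y$ are \emph{apart} when $\dd(x,y)>2(r(x)\vee r(y))$. The balls $\bar B(x,r(x))$ and $\bar B(y,r(y))$ are then disjoint. By \eqref{radius}, a set of points which are pairwise apart has at most $\frac1h$ elements.

Start from $C=\{r=0\}$, which is such a set, possibly empty. Let $V$ be the set of points apart from every point of the current set $C$. If $V\neq\emptyset$, then $\inf_Vr>0$. Otherwise, take $x_n\in V$ with $r(x_n)\to0$. The balls $\bar B(x_n,r(x_n))$ have mass at least $h$, so some point $z$ belongs to infinitely many of them. For these indices $r(z)\le2r(x_n)$, whence $r(z)=0$ and $z\in C$. This is impossible, since $z$ is not apart from these $x_n$.

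As long as $V\ne\emptyset$, we may therefore add to $C$ a point $c\in V$ with $r(c)\le\frac32\inf_Vr$. After finitely many steps, $V=\emptyset$. Let $x\in E$. If $x$ is not in the initial set $V$, it is within distance $2r(x)$ of $\{r=0\}$. Otherwise it leaves $V$ when a point $c$ with $r(c)\le\frac32r(x)$ is added, and then $\dd(x,c)\le3r(x)$. So any Borel nearest point map $T$ satisfies $\dd(x,T(x))\le3r(x)$. Since the points of $C$ are pairwise apart, $T=c$ on $\bar B(c,r(c))$, and $\mu(T=c)\ge h$. Moreover $r(T(x))\le4r(x)$, which gives
\begin{equation}\label{light}
h\,\#\{c\in C:r(c)\ge t\}\le\mu(4r\ge t).
\end{equation}

Let $n(s)$ be the number of components of the graph on $C$ in which points at distance less than $s$ are joined. By Kruskal's algorithm, exactly $n(s)-1$ edges of ${\cal T}$ have length at least $s$. Suppose that $c,c'\in C\cap\{r<t\}$ lie in the same $(h,t)$-cluster. There is then a chain $c=x_0,\dots,x_l=c'$ in $\{r<t\}$ with $\dd(x_i,x_{i+1})<2t$. Its image by $T$ links $c$ to $c'$ with steps shorter than $3t+2t+3t$. With \eqref{light}, we obtain
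\[
h\,(n(8t)-1)\le h\,(\kappa_h(t)-1)_++\mu(4r\ge t).
\]
Integration against $\rho t^{\rho-1}dt$ yields $8^{-\rho}h\sum_{a\in{\cal T}}|a|^\rho\le G(h)^\rho+4^\rho R(h)^\rho$, which implies \eqref{mst}.
\end{proof}

The second step orders the tree. The next lemma is classical \cite{Sek,AB}, and we include its short proof.

\begin{lem}\label{path}
The points of $C$ can be enumerated as $c_1,\dots,c_k$ in such a way that, for all $\rho\ge1$,
\[
\sum_{j=1}^{k-1}\dd(c_j,c_{j+1})^\rho\le3^\rho\sum_{a\in{\cal T}}|a|^\rho.
\]
\end{lem}
\begin{proof}
Choose a root and let $v_0,\dots,v_{2k-2}$ be a depth-first walk around ${\cal T}$. It crosses each edge twice, and the depth of $v_i$ has the parity of $i$. Record each vertex of even depth at its first visit and each vertex of odd depth at its last visit. The root is recorded at time $0$. For $1\le i\le k-1$, exactly one of the times $2i-1$ and $2i$ is a recording time: $2i$ if the step from $v_{2i-1}$ to $v_{2i}$ moves away from the root, and $2i-1$ otherwise. Consecutive records are thus at most three steps apart. If $C$ is enumerated in the order of the records, convexity bounds the left-hand side by $2\cdot3^{\rho-1}\sum_{a\in{\cal T}}|a|^\rho$.
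\end{proof}

Set $u_j=\sum_{i\le j}\mu(T=c_i)$ for $0\le j\le k$, and define
\begin{equation}\label{points}
Q_h(u):=c_j\ \mbox{ for }u\in(u_{j-1},u_j],\qquad\mu_{h,M}:=\frac1M\sum_{i=1}^M\delta_{Q_h(\frac{2i-1}{2M})}.
\end{equation}
The empirical measure $\mu_{h,M}$ does not depend on $\rho$.

\section{The general case}

\begin{thm}\label{main}
For every $N\ge1$, with $h=\frac1{2N}$,
\begin{equation}\label{twosided}
\frac1{600}\,\Phi(h)\le\sup_{M\ge N}e_M(\mu,\rho)\le\sup_{M\ge N}\W_\rho(\mu_{h,M},\mu)\le100\,\Phi(h).
\end{equation}
Moreover, there is an absolute constant $c_0>0$ such that at least $N$ of the $2N$ integers $M\in\{N,\dots,3N-1\}$ satisfy
\begin{equation}\label{half}
c_0\,\Phi(h)\le e_M(\mu,\rho)\le100\,\Phi(h).
\end{equation}
\end{thm}

\begin{remark}\label{remmain}
\begin{itemize}
\item The proportion one half is optimal. For $\mu=\frac12(\delta_0+\delta_1)$ on $\R$ and $h<\frac12$, we have $R(h)=0$ and $G(h)=\frac14h^{1/\rho}$, while $e_M=0$ for every even $M$.
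\item When $S$ is bounded, the theorem extends to $\W_\infty=\sup_\rho\W_\rho$. As $\rho\to+\infty$, $\Phi(h)$ tends to $\sup_Sr_h+\operatorname{ess\,sup}\{t:\kappa_h(t)\ge2\}$, where the second term is $0$ if the set is negligible. The upper bounds pass to the limit because $\mu_{h,M}$ does not depend on $\rho$. The lower bounds do so because $e_M(\mu,\infty)\ge e_M(\mu,\rho)$.
\item The costs $\dd^\rho$ with $0<\rho<1$ are covered by applying the theorem with index $1$ to the metric $\dd^\rho$.
\end{itemize}
\end{remark}

We need three lemmas. The first one gives the upper bound.

\begin{lem}\label{upper}
Let $h\in(0,\frac12]$ and let $L,M$ be positive integers with $\frac1{2M}\le Lh$. Then $\W_\rho(\mu_{h,M},\mu)\le100L\,\Phi(h)$.
\end{lem}
\begin{proof}
The image of the Lebesgue measure on $(0,1]$ by $Q_h$ is $\mu\circ T^{-1}$, and $\W_\rho(\mu\circ T^{-1},\mu)\le3R(h)$. For $u\in(\frac{i-1}M,\frac iM]$, put $\bar u=\frac{2i-1}{2M}$. Then
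\[
\dd\big(Q_h(u),Q_h(\bar u)\big)\le\sum_{j=1}^{k-1}\dd(c_j,c_{j+1})\,{\mathbf 1}_{\{u\wedge\bar u\le u_j<u\vee\bar u\}}.
\]
Since $u_j-u_{j-1}\ge h$ and $|u-\bar u|\le Lh$, at most $L$ indicators are non-zero. For fixed $j$, the indicator vanishes unless $u$ lies in one given half of the interval $(\frac{i-1}M,\frac iM]$ containing $u_j$. This half has length $\frac1{2M}\le Lh$. By convexity, then by Lemmas \ref{path} and \ref{tree},
\[
\W_\rho^\rho(\mu_{h,M},\mu\circ T^{-1})\le\int_0^1\dd\big(Q_h(u),Q_h(\bar u)\big)^\rho du\le L^\rho h\sum_{j=1}^{k-1}\dd(c_j,c_{j+1})^\rho\le\big(96L\,\Phi(h)\big)^\rho.
\]
The triangle inequality completes the proof.
\end{proof}

An empirical measure of $M$ points gives each cluster a mass which is a multiple of $\frac1M$. The second lemma will show that the $\mu$-mass of a cluster cannot be very close to such a multiple for a majority of the values of $M$.

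\begin{lem}\label{arith}
Let $N\ge1$.
\begin{itemize}
\item[(i)] If $0<h\le\frac1{2N}$ and $\|a\|\ge h$, then $\sum_{q=1}^N\|qa\|\ge\frac16N^2h$.
\item[(ii)] If $J\subset\{N,\dots,3N-1\}$ has at least $N+1$ elements, then each $q\in\{1,\dots,N\}$ can be written $q=M_1-M_2+M_3-M_4$ with $M_1,\dots,M_4\in J$.
\end{itemize}
\end{lem}
\begin{proof}
(i) We may assume that $a\in[h,\frac12]$. If $Na\le\frac12$, take $q_0=N$. Otherwise take $q_0=\lfloor\frac1{2a}\rfloor\in\{1,\dots,N\}$, so that $q_0a\in[\frac14,\frac12]$. In both cases $\|q_0a\|\ge\frac12Nh$. Sum the inequality $\|q_0a\|\le\|qa\|+\|(q_0-q)a\|$ over $q\in\{1,\dots,N\}$. Since $|q_0-q|$ is less than $N$ and takes each value at most twice, we get $N\|q_0a\|\le3\sum_{q=1}^N\|qa\|$.

(ii) We reduce modulo $l=\max J-\min J$, a standard device for sumsets \cite{LS}. We have $N\le l\le2N-1$. The set $J'=J\setminus\{\max J\}$ has at least $N>\frac l2$ elements, which are distinct modulo $l$. So $J'$ and $J'+q$ meet modulo $l$, and there are $M_1,M_2\in J'$ such that $l$ divides $q-(M_1-M_2)$. As $|M_1-M_2|<l$ and $1\le q\le l$, this number is $0$ or $l$. Both are differences of two elements of $J$.
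\end{proof}

\begin{lem}\label{lowG}
Let $h\le\frac1{2N}$ and let $J\subset\{N,\dots,3N-1\}$ have at least $N+1$ elements. Then
\[
G(h)\le144\Big(R(h)+\max_{M\in J}e_M\Big).
\]
\end{lem}
\begin{proof}
For each $M\in J$, take an empirical measure $\nu_M$ of $M$ points and a coupling $(X_M,Y_M)$ of $\mu$ and $\nu_M$. Set $D_M=\dd(X_M,Y_M)$. Fix $t>0$, let $A_1,\dots,A_{\kappa_h(t)}$ be the $(h,t)$-clusters, and define
\[
g_t(q)=\sum_{j=1}^{\kappa_h(t)}\|q\mu(A_j)\|,\qquad q\in{\mathbb Z}.
\]
This function is even and subadditive. If $r_h(X_M)<t$ and $D_M<t$, then $X_M$ and $Y_M$ lie in the heavy ball $B(X_M,t)$, hence in the same cluster. Since $M\nu_M(A_j)$ is an integer and the clusters are disjoint,
\begin{equation}\label{gup}
g_t(M)\le M\,\E\Big[\sum_j\big|{\mathbf 1}_{A_j}(X_M)-{\mathbf 1}_{A_j}(Y_M)\big|\Big]\le6N\big(\mu(r_h\ge t)+\P(D_M\ge t)\big).
\end{equation}
When $\kappa_h(t)\ge2$, every cluster has its mass in $(h,1-h)$, so Lemma \ref{arith} (i) applies to $a=\mu(A_j)$. Let $M_1(q),\dots,M_4(q)$ be given by Lemma \ref{arith} (ii). They do not depend on $t$, and for every $t>0$,
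\[
\frac{N^2h}6(\kappa_h(t)-1)_+\le\sum_{q=1}^Ng_t(q)\le\sum_{q=1}^N\sum_{i=1}^4g_t(M_i(q)).
\]
Inserting \eqref{gup} and integrating against $\rho t^{\rho-1}dt$, we find
\[
\frac{N^2}6G(h)^\rho\le24N^2\Big(R(h)^\rho+\max_{M\in J}\E[D_M^\rho]\Big).
\]
It remains to take the infimum over the measures $\nu_M$ and the couplings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds follow from Lemma \ref{upper} with $L=1$. Proposition \ref{lowR} gives $R(h)\le3\bar e_N$. Lemma \ref{lowG} with $J=\{N,\dots,3N-1\}$ then gives $\Phi(h)\le(3+144\cdot4)\bar e_N\le600\,\bar e_N$. This proves \eqref{twosided}.

Now let $J$ be any subset of $\{N,\dots,3N-1\}$ with $N+1$ elements, and put $h'=\frac1{6N}$. Proposition \ref{lowR} gives $R(h')\le3e_M$ for each $M\in J$, so $\Phi(h')\le600\max_{M\in J}e_M$ by Lemma \ref{lowG}. Lemma \ref{upper} with $L=3$ gives $\bar e_N\le300\,\Phi(h')$. Therefore
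\[
\Phi(h)\le600\,\bar e_N\le600\cdot300\cdot600\,\max_{M\in J}e_M .
\]
If $c_0$ is the inverse of the last constant, at most $N$ integers of $\{N,\dots,3N-1\}$ can satisfy $e_M<c_0\Phi(h)$.
\end{proof}

For a large class of measures there is never more than one cluster, and the error is then known for every $N$.

\begin{cor}\label{convex}
Let $E$ be a separable Banach space. Assume that $\mu$ is log-concave or, more generally, convex in the sense of Borell \cite{Bor}. Then
\[
\forall N\ge1,\qquad\frac13R\Big(\frac1{2N}\Big)\le e_N(\mu,\rho)\le100\,R\Big(\frac1{2N}\Big).
\]
\end{cor}
\begin{proof}
The assumption gives $\mu(\lambda A+(1-\lambda)A')\ge\mu(A)\wedge\mu(A')$ for $\lambda\in(0,1)$ and open sets $A,A'$. Applied to two balls of radius $t$, it shows that $\{r_h<t\}$ is convex. Hence $\kappa_h\le1$ and $G=0$. We conclude with Proposition \ref{lowR} and Theorem \ref{main}.
\end{proof}

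\begin{exple}
Let $\mu$ be the standard Gaussian measure on $\R^d$, with density $f(|x|)$ where $f(s)=(2\pi)^{-d/2}e^{-s^2/2}$. For $h$ small, define $a$ by $f(a)=ha^d$, so that $a\sim\sqrt{2\ln(1/h)}$. Let $|x|\le a$. The mass
\[
\mu(B(x,t))=f(|x|)\int_{|y|<t}\cosh(x\cdot y)\,e^{-|y|^2/2}\,dy
\]
is at least a constant times $t^df(|x|)$ for $t\le1$, and at most a constant times $t^df(|x|)$ for $t\le\frac1a$. Since $(h/f(|x|))^{1/d}\le\frac1a$, we get $r_h(x)\asymp(h/f(|x|))^{1/d}$ uniformly in $|x|\le a$. For $|x|>a$, the Lipschitz property gives $r_h(x)\le|x|-a+O(\frac1a)$, so that $\int_{|x|>a}r_h^\rho\,d\mu=O(a^{d-2-\rho}f(a))$. Thus
\[
R(h)^\rho\asymp h^{\rho/d}\int_0^as^{d-1}f(s)^{1-\rho/d}\,ds+O\big(ha^{2d-2-\rho}\big).
\]
The first term is of order $h^{\rho/d}$, $ha^d$ or $ha^{2d-2-\rho}$ according as $\rho<d$, $\rho=d$ or $\rho>d$. By Corollary \ref{convex},
\[
e_N(\mu,\rho)\asymp\begin{cases}N^{-1/d}&\mbox{if }\rho<d,\\ N^{-1/d}(\ln N)^{1/2}&\mbox{if }\rho=d,\\ N^{-1/\rho}(\ln N)^{\frac{d-1}\rho-\frac12}&\mbox{if }\rho>d.\end{cases}
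\]
For $d=1$ these are the rates of Example 5.18 \cite{XB}.
\end{exple}

\section{The case of non-critical orders}

We first show that an order larger than $\frac1\rho$ constrains the support. On the line, this is Remark 5.22 (ii) \cite{XB} together with the boundedness of the support proved in \cite{BJ}.

\begin{prop}\label{support}
(i) If $S$ is compact and not connected, then $\liminf_{N\to+\infty}N^{1/\rho}\bar e_N>0$.

\noindent(ii) If $e_N=O(N^{-\alpha})$ for some $\alpha>\frac1\rho$, then $S$ is compact and connected.
\end{prop}
\begin{proof}
(i) Write $S=S_1\cup S_2$, where $S_1$ and $S_2$ are non-empty and at distance $\delta>0$. Let $t\in[\frac\delta8,\frac\delta4)$. A heavy ball of radius $t$ meets exactly one of $S_1$ and $S_2$, and two intersecting heavy balls meet the same one. For $h$ small enough, uniformly in $t$, there are $h$-heavy balls of both kinds, so $\kappa_h(t)\ge2$. Hence $\liminf_{h\to0}h^{-1/\rho}G(h)>0$, and Theorem \ref{main} applies.

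(ii) By Proposition \ref{lowR}, $R(h)=O(h^\alpha)$. By \eqref{increment}, $r_h(y)-r_{h/2}(y)\le(2/h)^{1/\rho}R(h)$ for all $y$. Summing over the levels $2^{-k}h$ gives $\sup_Sr_h=O(h^{\alpha-1/\rho})$. Thus, for each $t>0$, the masses of the balls $B(y,t)$ with $y\in S$ are bounded away from $0$, and $2t$-separated subsets of $S$ have bounded cardinality. The closed set $S$ is totally bounded, hence compact. It is connected by (i).
\end{proof}

Away from the order $\frac1\rho$, connectedness is all that remains of the cluster term. We state this for rates $\varphi(\frac1N)$ which may contain slowly varying factors. The main case is $\varphi(h)=h^\alpha$.

\begin{thm}\label{order}
Let $\alpha\ge0$, and let $\varphi:(0,1]\to(0,+\infty)$ be non-decreasing with $\lim_{h\to0}\varphi(2h)/\varphi(h)=2^\alpha$.
\begin{itemize}
\item[(i)] If $\alpha<\frac1\rho$, then $e_N(\mu,\rho)=O(\varphi(\frac1N))$ if and only if $R(h)=O(\varphi(h))$.
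\item[(ii)] If $\alpha>\frac1\rho$, then $e_N(\mu,\rho)=O(\varphi(\frac1N))$ if and only if $R(h)=O(\varphi(h))$ and $S$ is connected.
\end{itemize}
Both statements remain true when $O$ is replaced on both sides by $o$, or by $\asymp$. In all of them, $e_N(\mu,\rho)$ may be replaced by $\bar e_N$ or by $\W_\rho(\mu_{1/(2N),N},\mu)$.
\end{thm}

\begin{remark}
By \eqref{radius}, $R(h)^\rho$ is the measure of $\{(x,t):\mu(B(x,t))\le h\}$ under $\mu(dx)\,\rho t^{\rho-1}dt$. So $R(h)=O(h^\alpha)$ is a tail condition, as in \eqref{BJthm}. It bears on the function $1/\mu(B(x,t))$ instead of $|x|$, with exponent $\alpha\rho$.
\end{remark}

The proof uses two estimates of $G$ in terms of $R$. The first one involves larger masses and always holds.

\begin{lem}\label{coarse}
For $k\ge1$, $\displaystyle G(2^{-k})^\rho\le\sum_{j=1}^{k-1}2^{j+1-k}R(2^{-j})^\rho$.
\end{lem}
\begin{proof}
Let $h\le\frac14$. Each $(2h,t)$-cluster is contained in an $(h,t)$-cluster, and the $(2h,t)$-clusters cover $\{r_{2h}<t\}$. So at most $\kappa_{2h}(t)$ of the $(h,t)$-clusters meet $\{r_{2h}<t\}$. The others are disjoint subsets of $\{r_{2h}\ge t\}$ with mass larger than $h$. Therefore
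\[
\kappa_h(t)\le\kappa_{2h}(t)+\frac1h\mu(r_{2h}\ge t),
\]
and $G(h)^\rho\le\frac12G(2h)^\rho+R(2h)^\rho$. The result follows by induction from $G(\frac12)=0$.
\end{proof}

The second one involves smaller masses and requires connectedness.

\begin{lem}\label{fine}
If $S$ is connected, then for $h\in(0,\frac12]$, $\displaystyle G(h)^\rho\le2^{\rho+1}\sum_{k\ge0}(k+2)^{2\rho}\,2^kR(2^{-k}h)^\rho$.
\end{lem}
\begin{proof}
Put $h_k=2^{-k}h$ and $w_k=\frac1{(k+1)(k+2)}$, so that $\sum_{k\ge0}w_k=1$. Fix $t$ with $\kappa_h(t)\ge2$. We claim that for each $(h,t)$-cluster $A$ there is $k\ge0$ such that
\begin{equation}\label{claim}
\mu\big(A\cap\{r_{h_k}\ge w_kt/2\}\big)\ge h_{k+1}.
\end{equation}
Let $U=S\cap A\cap\{r_h<\frac t2\}$. If $U$ is empty, then \eqref{claim} holds with $k=0$.

Otherwise $U$ is a non-empty open subset of $S$. It differs from $S$, because another cluster has positive mass. By connectedness, some $y\in S\setminus U$ belongs to the closure of $U$. Then $r_h(y)\le\frac t2$, so the ball $B(y,t)$ is heavy. It meets $A$, hence is contained in $A$. Since $y\notin U$, we must have $r_h(y)=\frac t2$. As $r_{h_k}(y)\to0$, there is $k\ge0$ with $r_{h_k}(y)-r_{h_{k+1}}(y)\ge w_kt/2$. The ball $\bar B(y,r_{h_{k+1}}(y))$ is contained in $B(y,t)\subset A$, and \eqref{claim} follows from \eqref{increment}.

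The clusters are disjoint, so \eqref{claim} gives, for every $t>0$,
\[
h(\kappa_h(t)-1)_+\le\sum_{k\ge0}2^{k+1}\mu\big(2r_{h_k}/w_k\ge t\big).
\]
We conclude by integrating against $\rho t^{\rho-1}dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
The ratio $\varphi(2h)/\varphi(h)$ is bounded on $(0,\frac12]$, and for each $\varepsilon>0$ there is $K_\varepsilon$ such that
\begin{equation}\label{potter}
\forall j,k\ge1,\qquad\frac{\varphi(2^{-j})}{\varphi(2^{-k})}\le K_\varepsilon2^{\alpha(k-j)+\varepsilon|k-j|}.
\end{equation}
If $\alpha>\frac1\rho$, then $\varphi(h)=O(h^{\alpha'})$ for some $\alpha'>\frac1\rho$, so connectedness is necessary by Proposition \ref{support}. From now on we may assume that either $\alpha<\frac1\rho$, or $\alpha>\frac1\rho$ and $S$ is connected. For $k\ge1$, set
\[
a_k=\left(\frac{R(2^{-k})}{\varphi(2^{-k})}\right)^\rho,\qquad b_k=\left(\frac{\bar e_{2^{k-1}}}{\varphi(2^{-k})}\right)^\rho .
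\]
Proposition \ref{lowR} bounds $b_k$ from below. To bound it from above, we use Theorem \ref{main}, then Lemma \ref{coarse} if $\alpha<\frac1\rho$ or Lemma \ref{fine} if $\alpha>\frac1\rho$, and finally \eqref{potter} with $\varepsilon<|\alpha-\frac1\rho|$. We obtain $K<+\infty$ and $\theta\in(0,1)$ such that
\begin{equation}\label{conv}
\forall k\ge1,\qquad3^{-\rho}a_k\le b_k\le K\sum_{j\ge1}\theta^{|j-k|}a_j .
\end{equation}
Thus $(a_k)$ is bounded if and only if $(b_k)$ is, and $a_k\to0$ if and only if $b_k\to0$. Since $R$, $\bar e_N$ and $\varphi$ are monotone and $\varphi(2h)/\varphi(h)$ is bounded, comparisons along powers of $2$ extend to all $h$ and $N$. This proves the statements with $O$ and $o$ for $\bar e_N$. They hold for $e_N$ because
\[
\frac{e_N}{\varphi(1/N)}\le\frac{\bar e_N}{\varphi(1/N)}\le\sup_{M\ge N}\frac{e_M}{\varphi(1/M)}.
\]

If $R(h)\asymp\varphi(h)$, then $e_N\asymp\varphi(\frac1N)$ by the above and Proposition \ref{lowR}. This in turn implies $\bar e_N\asymp\varphi(\frac1N)$. Assume finally that $\bar e_N\asymp\varphi(\frac1N)$. Then $(a_k)$ is bounded and $\liminf b_k>0$. By \eqref{conv}, there are an integer $m$ and $\eta>0$ such that $\max_{|j-k|\le m}a_j\ge\eta^\rho$ for all large $k$. By monotonicity, $R(2^{m-k})\ge\eta\,\varphi(2^{-m-k})$. Hence $\liminf a_k>0$ and $R(h)\asymp\varphi(h)$.

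The last assertion follows from $e_N\le\W_\rho(\mu_{1/(2N),N},\mu)\le6\cdot10^4\,\bar e_N$, a consequence of \eqref{twosided}.
\end{proof}

\begin{exple}
Let $\psi_1,\dots,\psi_m$, $m\ge2$, be similarities of $\R^d$ with ratios $\lambda_i\in(0,1)$. Let $\mu=\sum_ip_i\,\mu\circ\psi_i^{-1}$ be the self-similar probability measure with weights $p_i>0$. Assume the open set condition: for some non-empty open set $\Omega$, the sets $\psi_i(\Omega)$ are disjoint subsets of $\Omega$. Then $S\subset\overline\Omega$, and by Schief's theorem \cite{Sch} one can choose $\Omega$ so that it meets $S$. Define $s>0$ by
\[
\sum_{i=1}^mp_i^{1-s}\lambda_i^\rho=1.
\]
We check that $R(h)\asymp h^{s/\rho}$. For a word $w=i_1\cdots i_n$, let $\psi_w=\psi_{i_1}\circ\dots\circ\psi_{i_n}$, let $p_w$ and $\lambda_w$ be the corresponding products, and let $w^-=i_1\cdots i_{n-1}$. The family $W=\{w:p_w\le h<p_{w^-}\}$ satisfies $\mu=\sum_Wp_w\,\mu\circ\psi_w^{-1}$ and $\sum_Wp_w^{1-s}\lambda_w^\rho=1$, whence $\sum_Wp_w\lambda_w^\rho\asymp h^s$.

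Let $w\in W$. The set $\psi_{w^-}(S)$ contains $\psi_w(S)$ and has mass larger than $h$. The open set $\psi_w(\Omega)$ is disjoint from $\psi_{w'}(S)$ for the other words $w'\in W$, so its mass is at most $h$. Consequently
\[
\forall x\in S,\qquad\lambda_w\operatorname{dist}(x,\Omega^c)\le r_h(\psi_w(x))\le\lambda_{w^-}\operatorname{diam}S,
\]
and $R(h)^\rho=\sum_Wp_w\int r_h^\rho\circ\psi_w\,d\mu\asymp h^s$.

By Theorem \ref{order}, $e_N\asymp N^{-s/\rho}$ when $s<1$, and also when $s>1$ and $S$ is connected. When $s>1$ and $S$ is not connected, Theorem \ref{main}, Lemma \ref{coarse} and Proposition \ref{support} give $\bar e_N\asymp N^{-1/\rho}$.
\end{exple}

For the critical order $\alpha=\frac1\rho$, the criterion of Table \ref{res} is read directly from Theorem \ref{main}. The two-point measure shows that connectedness is then not necessary. The next example shows that connectedness and $R(h)=O(h^{1/\rho})$ together are not sufficient.

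\begin{exple}
Let $\rho>1$ and $\mu(dx)=\frac34\sum_{k\ge1}\left(2^{-k}\delta_k(dx)+4^{-k}{\mathbf 1}_{[k,k+1]}(x)\,dx\right)$, with support $[1,+\infty)$. Take $h=4^{-n}$. The atoms $k\le2n-1$ have mass larger than $h$, so $r_h$ vanishes there. Hence $r_h\le1$ on $[1,2n]$ and $r_h(x)\le x-2n+1$ for $x\ge2n$. For $k<n$, the density part gives $r_h\le2\cdot4^{k-n}$ on $[k,k+1]$. Therefore
\[
R(h)^\rho\le2^\rho\sum_{k<n}4^{-k}4^{(k-n)\rho}+\sum_{k\ge n}4^{-k}+\sum_{k\ge2n}2^{1-k}(k-2n+2)^\rho=O(h).
\]
For $t<\frac14$ and $k\ge n$, a ball of radius $t$ containing $k+\frac12$ lies in $(k,k+1)$ and is not $h$-heavy. The atoms $n,\dots,2n-1$ thus belong to distinct clusters, and $G(h)^\rho\ge4^{-\rho}(n-1)h$. With Lemma \ref{coarse} and Theorem \ref{main}, we get $\bar e_N\asymp(\frac{\ln N}N)^{1/\rho}$.
\end{exple}

\section{The Euclidean case}

We now check that Theorem \ref{order} contains \eqref{BJthm}. For $d=1$ the next statement is the theorem of \cite{BJ}. For general $d$, the sufficiency in its $O$ version is due to Seeger \cite{See}.

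\begin{prop}
Let $E=\R^d$, $0<\alpha<\frac1{\rho\vee d}$ and $\beta=\frac\rho{1-\alpha\rho}$. Then $e_N(\mu,\rho)=O(N^{-\alpha})$ if and only if $\mu(|x|>t)=O(t^{-\beta})$ as $t\to+\infty$. The same holds with $o$ in place of $O$.
\end{prop}
\begin{proof}
For $j\ge1$, let $\tau_j=\inf\{t\ge0:\mu(|x|>t)\le2^{-j}\}$, so that $\mu(|x|>\tau_j)\le2^{-j}\le\mu(|x|\ge\tau_j)$. The tail condition reads $\tau_j=O(2^{j/\beta})$, where $\frac1\beta=\frac1\rho-\alpha$. By Theorem \ref{order}, it is enough to prove that this is equivalent to $R(h)=O(h^\alpha)$. Both arguments below work equally with $o$.

If $|x|\ge\tau_{j+1}$, the ball $B(x,\tau_{j+1}-\tau_j)$ lies in $\{|y|>\tau_j\}$, so $r_{2^{-j}}(x)\ge\tau_{j+1}-\tau_j$. Hence $\tau_{j+1}-\tau_j\le2^{(j+1)/\rho}R(2^{-j})$. Summing over $j$ shows that the tail condition is necessary.

Conversely, let $h<\frac12$. The sets $A_1=\{|x|\le\tau_1\}$ and $A_j=\{\tau_{j-1}<|x|\le\tau_j\}$, $j\ge2$, carry $\mu$. We have $\mu(A_j)\le2^{1-j}$ and $r_h\le2\tau_j$ on $A_j$. For $0<t\le2\tau_j$, a maximal $t$-separated subset of $A_j\cap\{r_h\ge t\}$ has at most $(4\tau_j/t)^d$ points. The open balls of radius $t$ around them cover this set and have mass at most $h$. So
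\[
\mu\big(A_j\cap\{r_h\ge t\}\big)\le2^{1-j}\wedge h(4\tau_j/t)^d\le2^{1-j}\Big(1\wedge(2^jh)^\theta(4\tau_j/t)^{d\theta}\Big),
\]
where we fix $\theta$ with $\alpha\rho<\theta<1\wedge\frac\rho d$. Integrating over $t\in(0,2\tau_j]$, we obtain for some constant $K$
\[
h^{-\alpha\rho}R(h)^\rho\le K\sum_{j\ge1}\big(2^{-j/\beta}\tau_j\big)^\rho\,\Big((2^jh)^{-\alpha\rho}\wedge(2^jh)^{\theta-\alpha\rho}\Big).
\]
The last factor decays geometrically on both sides of $j=\log_2\frac1h$, so the tail condition is sufficient.
\end{proof}

On the line, Theorem \ref{main} can be expressed through the quantile function. For $h\in(0,\frac12]$, set
\[
\omega(h)=\left(\int_0^{1-h}\big(F^{-1}(u+h)-F^{-1}(u)\big)^\rho\,du\right)^{1/\rho}.
\]
Here $e_N$ is the distance in $L^\rho(0,1)$ from $F^{-1}$ to the step functions on the uniform grid. The next statement is therefore also a case of the classical direct and inverse theorems for equally spaced knots (Chapter 12 \cite{DL}). We record it because it closes the gaps in Table 1 \cite{BJ}.

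\begin{prop}
Let $E=\R$. There is an absolute constant $c_1>0$ such that $c_1\,\omega(\frac1{2N})\le\bar e_N\le2\,\omega(\frac1{2N})$ for all $N\ge1$. For every $\alpha>0$, we thus have $e_N(\mu,\rho)=O(N^{-\alpha})$ if and only if $\omega(h)=O(h^\alpha)$.
\end{prop}
\begin{proof}
Let $h'\le h\le\frac12$. An interval $[u,u+h']\subset(0,1)$ is contained in both $[u,u+h]$ and $[u+h'-h,u+h']$, and one of these two lies in $(0,1)$. Hence $\omega(h')^\rho\le2\omega(h)^\rho$. In particular, the second assertion follows from the first.

Take $h=\frac1{2N}$ and $h'=\frac1{2M}$ with $M\ge N$. For $u\in(\frac{i-1}M,\frac{2i-1}{2M})$ and $x_i=F^{-1}(\frac{2i-1}{2M})$,
\[
\big(x_i-F^{-1}(u)\big)^\rho+\big(F^{-1}(u+h')-x_i\big)^\rho\le\big(F^{-1}(u+h')-F^{-1}(u)\big)^\rho.
\]
Integrating in $u$ and summing over $i$ gives $e_M\le\omega(h')\le2\omega(h)$.

On the line, the map $T$ of Lemma \ref{tree} is non-decreasing, and the tree ${\cal T}$ joins neighbouring points. So $T\circ F^{-1}$ is a step function whose steps have length at least $h$ and whose jumps are the edge lengths of ${\cal T}$. Its distance to $F^{-1}$ in $L^\rho(0,1)$ is at most $3R(h)$. Thus
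\[
\omega(h)\le6R(h)+\Big(h\sum_{a\in{\cal T}}|a|^\rho\Big)^{1/\rho}\le38\,\Phi(h),
\]
and the lower bound follows from Theorem \ref{main}.
\end{proof}

\begin{remark}
For $\rho>1$, the characterization of Sobolev spaces by difference quotients shows that $\omega(h)=O(h)$ exactly when $F^{-1}$ is absolutely continuous with derivative in $L^\rho(0,1)$. The sufficient condition for the order $1$ given by Theorem 5.15 \cite{XB} is therefore also necessary when $\rho>1$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AB} T. Andreae and H.-J. Bandelt. Performance guarantees for approximation algorithms depending on parametrized triangle inequalities. \emph{SIAM J. Discrete Math.} 8, 1995.
\bibitem{BJ} O. Bencheikh and B. Jourdain. Approximation rate in Wasserstein distance of probability measures on the real line by deterministic empirical measures. \emph{J. Approx. Theory} 274, 2022. arXiv:2012.09729.
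\bibitem{Boe} M. T. Boedihardjo. Optimality of empirical measures as quantizers. arXiv:2508.02615, 2025.
\bibitem{Bor} C. Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12, 1974.
\bibitem{CD} K. Chaudhuri and S. Dasgupta. Rates of convergence for the cluster tree. \emph{Advances in Neural Information Processing Systems} 23, 2010.
\bibitem{CCM} F. Chazal, D. Cohen-Steiner and Q. M\'erigot. Geometric inference for probability measures. \emph{Found. Comput. Math.} 11, 2011.
\bibitem{Chev} J. Chevallier. Uniform decomposition of probability measures: quantization, clustering and rate of convergence. \emph{J. Appl. Probab.} 55, 2018. arXiv:1801.02871.
\bibitem{DL} R. A. DeVore and G. G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.
\bibitem{EMMZ} A. Epasto, M. Mahdian, V. Mirrokni and P. Zhong. Massively parallel and dynamic algorithms for minimum size clustering. arXiv:2106.02685, 2021.
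\bibitem{GL} G. Gigante and P. Leopardi. Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces. \emph{Discrete Comput. Geom.} 57, 2017. arXiv:1510.05236.
\bibitem{GHMR} M. B. Giles, M. Hefter, L. Mayer and K. Ritter. Random bit quadrature and approximation of distributions on Hilbert spaces. \emph{Found. Comput. Math.} 19, 2019.
\bibitem{GW} M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{LS} V. F. Lev and P. Y. Smeliansky. On addition of two distinct sets of integers. \emph{Acta Arith.} 70, 1995.
\bibitem{MM} Q. M\'erigot and J.-M. Mirebeau. Minimal geodesics along volume-preserving maps, through semidiscrete optimal transport. \emph{SIAM J. Numer. Anal.} 54, 2016.
\bibitem{MP} R. R. Mettu and C. G. Plaxton. The online median problem. \emph{SIAM J. Comput.} 32, 2003.
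\bibitem{Qua} F. Quattrocchi. Asymptotics for optimal empirical quantization of measures. arXiv:2408.12924, 2024.
\bibitem{Sch} A. Schief. Separation properties for self-similar sets. \emph{Proc. Amer. Math. Soc.} 122, 1994.
\bibitem{See} B. Seeger. Error estimates for deterministic empirical approximations of probability measures. arXiv:2510.03451, 2025.
\bibitem{Sek} M. Sekanina. On an ordering of the set of vertices of a connected graph. \emph{Publ. Fac. Sci. Univ. Brno} 412, 1960.
\bibitem{XB} C. Xu and A. Berger. Best finite constrained approximations of one-dimensional probabilities. \emph{J. Approx. Theory} 244:1--36, 2019.
\end{thebibliography}

\end{document}
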